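\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\allowdisplaybreaks

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cS{\mathcal{S}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\kap}{{\bm\varkappa}}
\newcommand{\gau}{{\rm(g)}}
\newcommand{\pre}{{\rm(pre)}}
\newcommand{\ovr}{{\rm(over)}}
\newcommand{\Dh}{\widehat{D}_{1,1}^{(N,1)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An isometry for the eigenvector overlap of the GinSE]
{An isometry for the eigenvector overlap of\\ the symplectic Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Byun and Noda determined the bulk and edge limits, along the real axis,
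of the conditional diagonal overlap of the symplectic Ginibre ensemble and of the
Pfaffian point process attached to it. We give a short proof of these limits.
The operator $\frac12u^{-3}(u\partial_u-1)$ turns out to be an isometry from the
Gaussian skew-product to the skew-product with weight $(1+|u|^2)e^{-2|u|^2}$.
Hence, at every finite matrix size, the overlap kernel is obtained from the
Gaussian kernel by one first-order operator in each variable and two rank-two
corrections. The conditional overlap is given by a closed formula. The large-$N$
limits then follow by substitution, with no recurrence and no second-order
differential equation to solve.
\end{abstract}

\maketitle

\section{Introduction}

The left and right eigenvectors of a non-normal matrix are different, and their
overlaps measure how strongly the eigenvalues react to a perturbation. For the
complex Ginibre ensemble (GinUE), the study of these overlaps began with Chalker
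and Mehlig \cite{CM98}. The law of the diagonal overlap was found in
\cite{BD21,F18}, and a determinantal structure of the conditional overlaps in
\cite{ATTZ20}. We refer to \cite{BF24} for a survey, and to \cite{CXR26} for
recent replica computations in other symmetry classes.

For the symplectic Ginibre ensemble (GinSE), the mean diagonal overlap was reduced
to an integral over the eigenvalues in \cite{AFK20,D21}, and Dubach \cite{D21}
found the limit law at the origin. Akemann, Byun and Noda \cite{ABN} then treated
the whole real axis. Their main results, \cite[Theorems 2.7 and 2.8]{ABN}, are the
bulk and edge limits of the conditional overlap and of all correlation functions
of the associated Pfaffian process. Their proof constructs skew-orthogonal
polynomials (SOPs) from a recurrence for the coefficients and resums them. It then
derives a second-order differential equation for the kernel by a long cancellation
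of sums, and solves the limiting equation. We know of no other proof.

In this paper we prove both theorems by linear algebra. The new ingredient is
Lemma~\ref{Lem_iso}, an isometry of Darboux type which is checked on monomials.
It expresses everything through the kernel of the unperturbed GinSE.

Several ideas are borrowed. The splitting of the weight into two factors is that
of \cite{ABN}. The removal of the second factor is the Christoffel perturbation
of \cite{AB07,AEP22}, of which Lemma~\ref{Lem_restrict} is an abstract form. The
first-order equation for the Gaussian kernel in Lemma~\ref{Lem_Gauss} is from
\cite{Kan02,ABK22}. The operator $u\partial_u-1$ already appears in the resummed
SOPs of \cite{ABN}, and it is visible in the bulk kernel
$\frac{d}{dx}\frac{e^x-1}{x}$ of \cite{ATTZ20}, but it is not used there as an
isometry. No result of \cite{ABN} enters our proofs. We rely only on the facts
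recalled next.

\subsection{Preliminaries: planar symplectic ensembles and the diagonal overlap}

Let $dA=d^2z/\pi$. The planar symplectic ensemble with weight $\omega$ is the
probability measure
\[
\frac1{Z_N}\prod_{j<k}|z_j-z_k|^2|z_j-\overline z_k|^2
\prod_{j=1}^N|z_j-\overline z_j|^2\omega(z_j)\,dA(z_j)
\]
on $\C^N$. Its skew-product is the bilinear form
\[
\langle f_1,f_2\rangle_\omega=\int_\C
\big(f_1(z)f_2(\overline z)-f_2(z)f_1(\overline z)\big)(z-\overline z)\,\omega(z)\,dA(z).
\]
The SOPs $q_k$ are monic of degree $k$. They satisfy
$\langle q_{2k},q_{2k+1}\rangle_\omega=r_k>0$, and
$\langle q_j,q_k\rangle_\omega=0$ if $\lfloor j/2\rfloor\ne\lfloor k/2\rfloor$.
The even ones are unique. The skew-kernel is
\[
\kap_N(z,w)=\sum_{k=0}^{N-1}\frac{q_{2k+1}(z)q_{2k}(w)-q_{2k}(z)q_{2k+1}(w)}{r_k}.
\]
More generally, let $V$ be a finite-dimensional space of functions with a
non-degenerate skew-product. Its \emph{kernel} is the unique $k\in V\otimes V$
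such that $\langle f,k(\cdot,w)\rangle=f(w)$ for all $f\in V$. It is
antisymmetric. Thus $\kap_N$ is the kernel of the polynomials of degree less
than $2N$.

By \cite{Kan02}, see also \cite{AEP22}, the $k$-point correlation functions are
\begin{equation}\label{Pfaff}
\bfR_{N,k}(z_1,\dots,z_k)=\Pf\bigg[\begin{pmatrix}
\kap_N(z_j,z_\ell)&\kap_N(z_j,\overline z_\ell)\\
\kap_N(\overline z_j,z_\ell)&\kap_N(\overline z_j,\overline z_\ell)
\end{pmatrix}\bigg]_{j,\ell=1}^k\prod_{j=1}^k(\overline z_j-z_j)\,\omega(z_j),
\end{equation}
and
\begin{equation}\label{Heine}
Z_N=N!\prod_{k=0}^{N-1}r_k,\qquad
q_{2N}(x)=\mathbb E\prod_{j=1}^N(x-z_j)(x-\overline z_j).
\end{equation}
For $a\in\R$ we use three weights, and label all objects accordingly:
\[
\omega^\gau=e^{-2|z|^2},\qquad
\omega^\pre=(1+|z-a|^2)\,\omega^\gau,\qquad
\omega^\ovr=|z-a|^2\omega^\pre .
\]
The first one describes the eigenvalues of the GinSE. For it \cite{Kan02},
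\begin{equation}\label{GaussSOP}
q^\gau_{2k+1}=z^{2k+1},\qquad q^\gau_{2k}=k!\,e_k(z^2),\qquad
r_k^\gau=\frac{(2k+1)!}{2^{2k+1}},\qquad e_k(x):=\sum_{j=0}^k\frac{x^j}{j!}.
\end{equation}

By \cite[Eq.~(3.20)]{AFK20} or \cite[Theorem 3.4]{D21}, the mean diagonal overlap
of the GinSE at $x\in\C$ is
\[
D_{1,1}^{(N,1)}(x)=\frac{NZ_{N-1}^\ovr(x)}{Z_N^\gau}\,|x-\overline x|^2e^{-2|x|^2},
\]
where the weight in $Z^\ovr_{N-1}(x)$ is $|z-\overline x|^2(1+|z-x|^2)e^{-2|z|^2}$.
The conditional overlap is $\Dh=D_{1,1}^{(N,1)}/\bfR^\gau_{N,1}$, extended to the
real axis by continuity. By \eqref{Pfaff},
\begin{equation}\label{Dhat}
\Dh(a)=\frac{NZ_{N-1}^\ovr}{Z_N^\gau\;\partial_z\kap_N^\gau(z,a)|_{z=a}},
\qquad a\in\R.
\end{equation}
The denominator is positive, since $\bfR^\gau_{N,1}(x)/|x-\overline x|^2$ is the
integral of a positive function also for real $x$.

\section{Main results}

Throughout, $u=z-a$ and $v=w-a$. For a polynomial $f$ we put
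\[
\widehat f(u)=e^{a^2-2az}f(z),
\]
and we do the same in both variables for a kernel. We write $[\phi]_m$ for the
$m$-th Taylor coefficient of $\phi$ at $0$, and
\[
L\phi=u\phi'-\phi,\qquad A\phi=\phi'-2u\phi .
\]
If $k$ is an antisymmetric function and $[\theta]_m\neq0$, we define the rank-two
correction
\begin{equation}\label{Pi}
\Pi_m^\theta k\,(u,v)=k(u,v)
-\frac{\theta(u)\,[k(\cdot,v)]_m+[k(u,\cdot)]_m\,\theta(v)}{[\theta]_m}.
\end{equation}
It does not change when $\theta$ is multiplied by a non-zero constant.

\subsection{The overlap and its kernel at finite $N$}

Let $P_n(x)=x^ne^{-x}/n!$ and $Q_n(x)=e^{-x}e_n(x)$, so that $Q_n'=-P_n$. We need
the three functions
\[
K_N=\widehat\kap_N^{\,\gau},\qquad E_N(u)=e^{u^2}Q_N(z^2),\qquad
\varrho_N(u)=e^{u^2}P_N(z^2),
\]
and the constants
\begin{gather*}
\lambda_N=\frac{4^NN!^2}{(2N)!},\qquad c_N=2N+1-2a^2,\qquad
d_N=2Q_{2N}(2a^2)-2\lambda_NP_N(a^2)Q_N(a^2),\\
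\nu_N=a^2P_N(a^2)+(N-a^2)Q_N(a^2)=\sum_{j=0}^{N-1}(N-j)P_j(a^2)>0 .
\end{gather*}
From these we form
\begin{align*}
T_N&=(N-a^2)\,LE_N+a(c_Nu-z)\varrho_N,\\
S_N&=\tfrac12c_N\,LK_N(\cdot,0)
+\lambda_N\big(Q_N(a^2)(c_Nu-z)\varrho_N-aP_N(a^2)\,LE_N\big).
\end{align*}

\begin{thm}[\textbf{Reduction to the Gaussian kernel}]\label{Thm_finite}
Let $N\ge1$ and $a\in\R$. Then
\begin{equation}\label{Dfinite}
\Dh(a)=\frac{c_N}3+\frac{2\lambda_NP_N(a^2)\,\nu_N}{3d_N}.
\end{equation}
Moreover, $[T_N]_0=-\nu_N<0$ and $[S_N]_3=2d_N\Dh(a)>0$, and
\begin{align}
4(uv)^3\,\widehat\kap_{N-1}^{\,\pre}&=\Pi_0^{T_N}L_uL_vK_N,\label{prekernel}\\
4(uv)^4\,\widehat\kap_{N-1}^{\,\ovr}&=\Pi_3^{S_N}\Pi_0^{T_N}L_uL_vK_N.\label{overkernel}
\end{align}
\end{thm}

For example, \eqref{Dfinite} gives $(2N+1)/3$ at $a=0$. For $N=2$ it gives
$1+(a^2+1)/(a^4+3a^2+\frac32)$, as does direct integration.

\subsection{Bulk and edge scaling limits}

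The next two theorems are \cite[Theorems 2.7 and 2.8]{ABN}. In both,
$a=\sqrt Np+\chi$, and either $p\in(-1,1)$ (bulk) or $p=1$ (edge). The case $p=-1$
follows by the reflection $z\mapsto-z$.

\begin{thm}[\textbf{Scaling limits of the conditional overlap}]\label{Thm_overlap}
As $N\to\infty$, locally uniformly in $\chi\in\R$, we have
$N^{-1}\Dh(a)\to\frac23(1-p^2)$ in the bulk, and
\[
\frac{\Dh(a)}{\sqrt N}\to\rho_{\rm e}(\chi):=\frac{\sqrt2}{3\sqrt\pi}\,
\frac{e^{-4\chi^2}+\sqrt{2\pi}\,\chi e^{-2\chi^2}\erfc(\sqrt2\chi)
-4\sqrt\pi\,\chi\erfc(2\chi)}
{\sqrt2\erfc(2\chi)-e^{-2\chi^2}\erfc(\sqrt2\chi)}
\]
at the edge.
\end{thm}

For the correlation functions, let
\[
\cS_1(u)=(2u^2-1)e^{u^2},\qquad \cS_2(u)=\sqrt\pi\,\cS_1(u)\erf(u)+2u .
\]
The bulk kernel is\footnote{In the corresponding display of the arXiv version of
\cite{ABN}, a square is missing from one exponent. It is present in their formula
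for $a=0$.}
\begin{equation}\label{bulkkernel}
\begin{split}
\kappa_{\rm b}(u,v)&=\frac{(u-v)(1+uv-e^{2uv})}{2(uv)^4}
+\frac{\sqrt\pi}{4(uv)^4}\,\cS_1(u)\cS_1(v)\erf(u-v)\\
&\quad+\frac{\sqrt\pi}{4(uv)^4}
\big((u^2-1)\cS_1(v)\erf(v)-(v^2-1)\cS_1(u)\erf(u)\big).
\end{split}
\end{equation}
At the edge, put $g(u)=e^{u^2-2(u+\chi)^2}$ and
$E_{\rm e}(u)=\frac12e^{u^2}\erfc(\sqrt2(u+\chi))$, and let
\begin{align*}
K_{\rm e}(u,v)&=\int_v^ue^{u^2-s^2}
\big(e^{2sv}\erfc(s+v+2\chi)-\sqrt2\,g(s)E_{\rm e}(v)\big)\,ds,\\
T_{\rm e}&=-2\chi\,LE_{\rm e}-\tfrac1{\sqrt{2\pi}}(1+4\chi u)g,\\
S_{\rm e}&=-2\chi\,LK_{\rm e}(\cdot,0)
-\tfrac1{\sqrt2}\big(E_{\rm e}(0)(1+4\chi u)g+e^{-2\chi^2}LE_{\rm e}\big).
\end{align*}
The edge kernel is
\begin{equation}\label{edgekernel}
\kappa_{\rm e}(u,v)=\frac{1}{4(uv)^4}\,
\Pi_3^{S_{\rm e}}\Pi_0^{T_{\rm e}}L_uL_vK_{\rm e}\,(u,v).
\end{equation}
We shall see that $[T_{\rm e}]_0$ and $[S_{\rm e}]_3$ never vanish, and that both
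kernels are entire.

\begin{thm}[\textbf{Scaling limits of the correlation functions}]\label{Thm_corr}
Let $z_j=\sqrt Np+\zeta_j$ and $u_j=\zeta_j-\chi$. As $N\to\infty$, locally
uniformly in $\chi\in\R$ and $\zeta_1,\dots,\zeta_k\in\C$, the function
$\bfR^\ovr_{N,k}(z_1,\dots,z_k)$ converges to
\[
\Pf\bigg[\begin{pmatrix}
\kappa(u_j,u_\ell)&\kappa(u_j,\overline u_\ell)\\
\kappa(\overline u_j,u_\ell)&\kappa(\overline u_j,\overline u_\ell)
\end{pmatrix}\bigg]_{j,\ell=1}^k
\prod_{j=1}^k(\overline u_j-u_j)\,|u_j|^2(1+|u_j|^2)e^{-2|u_j|^2},
\]
where $\kappa=\kappa_{\rm b}$ in the bulk and $\kappa=\kappa_{\rm e}$ at the edge.
\end{thm}

Section~\ref{S_finite} proves Theorem~\ref{Thm_finite}, and Section~\ref{S_large}
deduces Theorems~\ref{Thm_overlap} and~\ref{Thm_corr}. In \cite{ABN} the edge
kernel is written with further integrals. Appendix~\ref{App}, which is not needed
for the proofs, shows that their expression equals \eqref{edgekernel}. On the way
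it obtains their SOPs, in closed form, and their differential equation.

\section{Finite-$N$ analysis}\label{S_finite}

In this section we drop the index $N$ and write $P=P_N(a^2)=\varrho(0)$ and
$Q=Q_N(a^2)=E(0)$. We assume $a\neq0$ until the last step.

\subsection{The isometry}

Let $\cX$ be the space of entire functions of $u$ of exponential type. On $\cX$,
let $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_*$ be the
skew-products with weights $e^{-2|u|^2}$ and $(1+|u|^2)e^{-2|u|^2}$. Since
\begin{equation}\label{gauge}
|e^{a^2-2az}|^2e^{-2|u|^2}=e^{-2|z|^2},
\end{equation}
the map $f\mapsto\widehat f$ carries the skew-products of $\omega^\gau$ and
$\omega^\pre$ to these two. Let $\cH_m=\{\widehat f:\deg f<m\}$. The degree and the
leading coefficient of $\widehat f$ mean those of $f$.

Termwise integration in polar coordinates gives
\begin{align}
\langle\phi,\psi\rangle
&=\sum_{k\ge1}\frac{k!}{2^k}\big([\phi]_{k-1}[\psi]_k-[\phi]_k[\psi]_{k-1}\big)
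=\sum_{k\ge0}\frac{k!}{2^{k+1}}[\phi]_k[A\psi]_k,\label{form}\\
\langle\phi,\psi\rangle_*
&=\sum_{k\ge1}\frac{k!\,(k+3)}{2^{k+1}}
\big([\phi]_{k-1}[\psi]_k-[\phi]_k[\psi]_{k-1}\big).\label{formstar}
\end{align}
In particular, the function $\iota(u)=u$, which spans the null space of $L$,
satisfies
\begin{equation}\label{iota}
\langle\iota,\psi\rangle=\tfrac12\big([\psi]_2-[\psi]_0\big)=\tfrac14[A\psi]_1 .
\end{equation}
We define
\[
\cX^\circ=\{\phi\in\cX:[\phi]_0=[\phi]_2=0\}
=\{\phi\in\cX:\phi(0)=\langle\iota,\phi\rangle=0\},\qquad
\cH_m^\circ=\cH_m\cap\cX^\circ .
\]
Because $Lu^k=(k-1)u^k$, the operator $J=\frac12u^{-3}L$ maps $\cX^\circ$ into $\cX$.
Note that $\iota\in\cX^\circ$ and $J\iota=0$.

\begin{lem}\label{Lem_iso}
For $\phi,\psi\in\cX^\circ$ we have
$\langle J\phi,J\psi\rangle_*=\langle\phi,\psi\rangle$. For $m\ge2$, the operator
$J$ maps $\cH_m^\circ$ bijectively onto $\cH_{m-2}$. It lowers degrees by two and
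multiplies leading coefficients by $-a$.
\end{lem}

\begin{proof}
We have $[J\phi]_k=\frac12(k+2)[\phi]_{k+3}$ and
\[
\frac{k!\,(k+3)}{2^{k+1}}\cdot\frac{(k+1)(k+2)}4=\frac{(k+3)!}{2^{k+3}}.
\]
So the $k$-th term of \eqref{formstar} for $J\phi,J\psi$ is the $(k+3)$-rd term of
the first sum in \eqref{form} for $\phi,\psi$. The first three terms of that sum
vanish on $\cX^\circ$. This proves the first claim.

Next, $L\widehat f$ corresponds to the polynomial $uf'-f-2auf$. This gives the
claim on degrees and leading coefficients, and hence injectivity. Surjectivity
follows from $\dim\cH_m^\circ\ge m-2$.
\end{proof}

The corrections \eqref{Pi} have the following meaning.

\begin{lem}\label{Lem_restrict}
Let $V$ be a subspace, with kernel $k$, of a space of entire functions carrying a
skew-product. Let $\theta$ be skew-orthogonal to $V$, with $[\theta]_m\ne0$. Then
$\Pi_m^\theta k$ is the kernel of $W=\{\phi\in V+\C\theta:[\phi]_m=0\}$.
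\end{lem}

\begin{proof}
The map $\phi\mapsto\phi-[\phi]_m\theta/[\theta]_m$ is an isometry of $V$ onto $W$.
Applied to $k$ in both variables, it therefore gives the kernel of $W$. The term
in $\theta(u)\theta(v)$ vanishes by antisymmetry.
\end{proof}

\subsection{The Gaussian kernel}

\begin{lem}\label{Lem_Gauss}
The function $E$ has degree $2N$ and leading coefficient $1/N!$, and it is
skew-orthogonal to $\cH_{2N}$. Furthermore,
\begin{equation}\label{AK}
AE=-2z\varrho,\qquad A_uK(u,v)=2e^{2uv}Q_{2N}(2zw)-2\lambda\varrho(u)E(v).
\end{equation}
\end{lem}

\begin{proof}
The claims on $E$ follow from $E=\widehat q_{2N}^{\,\gau}/N!$ and $Q_N'=-P_N$.
Now apply \eqref{form} in the variable $z$ to
$\langle z^j,\kap_N^\gau(\cdot,w)\rangle=w^j$. It shows that the coefficient of
$z^j$ in $(\partial_z-2z)\kap_N^\gau$ is $2(2w)^j/j!$ for $j<2N$. The only other
coefficient is that of $z^{2N}$, which equals
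$-2q^\gau_{2N-2}(w)/r^\gau_{N-1}=-2\lambda e_{N-1}(w^2)/N!$. Adding and subtracting
$2(2zw)^{2N}/(2N)!$, we obtain
\[
(\partial_z-2z)\kap_N^\gau(z,w)=2e_{2N}(2zw)-2\lambda\frac{z^{2N}}{N!}\,e_N(w^2).
\]
The map $f\mapsto\widehat f$ turns $\partial_z-2z$ into $A$, and \eqref{AK} follows.
\end{proof}

Setting $u=v=0$ in \eqref{AK} gives
\begin{equation}\label{dpos}
d=[K(\cdot,0)]_1=e^{-2a^2}\partial_z\kap_N^\gau(z,a)|_{z=a}>0 .
\end{equation}
Put $h(u)=Q_{2N}(2az)$. From $\varrho=z^{2N}e^{a^2-2az}/N!$ we get
\begin{equation}\label{elem}
P_{2N}(2az)=\lambda P\varrho,\qquad h'=-2a\lambda P\varrho,\qquad
(z\varrho)'=(c-2au)\varrho .
\end{equation}

\subsection{The overlap kernel and the conditional overlap}

\begin{proof}[Proof of Theorem~\ref{Thm_finite}]
\emph{Step 1. The component of $\iota$ orthogonal to $\cH_{2N}$.} Let
\begin{equation}\label{taudef}
\tau(v)=v-\langle\iota,K(\cdot,v)\rangle .
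\end{equation}
The subtracted function is the skew-orthogonal projection of $\iota$ onto
$\cH_{2N}$. So $\tau\in\iota+\cH_{2N}$ is skew-orthogonal to $\cH_{2N}$, and
$\langle\iota,\tau\rangle=\langle\tau,\tau\rangle=0$. By \eqref{iota}, \eqref{AK}
and \eqref{elem},
\[
\langle\iota,E\rangle=-\frac{cP}2,\qquad
\tau=t+\frac{\lambda P(N-a^2)}aE,\qquad\text{where } t=u(1-h)+\lambda Pz\varrho .
\]
By \eqref{elem} again, $t'=1-h+\lambda Pc\varrho$. Hence
$Lt=\lambda P(cu-z)\varrho$, and
\begin{equation}\label{tau}
L\tau=\frac{\lambda P}a\,T,\qquad \tau(0)=\frac{\lambda P}a\,\nu\neq0 .
\end{equation}
Since $[L\phi]_0=-[\phi]_0$ for every $\phi$, we also get $[T]_0=-\nu$.

\smallskip
\emph{Step 2. The kernel of $\omega^\pre$.} By Lemma~\ref{Lem_restrict},
$\Phi=\Pi_0^\tau K$ is the kernel of
\[
W=\{\phi\in\cH_{2N}+\C\iota:\phi(0)=0\}.
\]
Thus $\langle\phi,L_v\Phi(\cdot,v)\rangle=L\phi(v)$ for all $\phi\in W$. The choice
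$\phi=\iota$ shows that $L_v\Phi(\cdot,v)$ lies in
$W\cap\cX^\circ=\cH^\circ_{2N}+\C\iota$. So $J_uL_v\Phi(\cdot,v)\in\cH_{2N-2}$, and
for $\phi\in\cH_{2N}^\circ$ Lemma~\ref{Lem_iso} gives
\[
\langle J\phi,J_uL_v\Phi(\cdot,v)\rangle_*=L\phi(v)=2v^3\,J\phi(v).
\]
As $J\phi$ runs over all of $\cH_{2N-2}$, this says that
$J_uL_v\Phi=2v^3\,\widehat\kap^{\,\pre}_{N-1}$. Finally,
$L_uL_v\Pi_0^\tau K=\Pi_0^{L\tau}L_uL_vK$, again because $[L\phi]_0=-[\phi]_0$.
With \eqref{tau}, this proves \eqref{prekernel}.

\smallskip
\emph{Step 3. The kernel of $\omega^\ovr$.} Let
\begin{equation}\label{sigma}
\sigma=\frac c2K(\cdot,0)+\frac{Q\tau-\tau(0)E}{P}
=\frac c2K(\cdot,0)+\frac QP\,t-\lambda aPE .
\end{equation}
The second form shows that $L\sigma=S$. The first shows that $\sigma(0)=0$. It also
gives $\langle\iota,\sigma\rangle=0$, because
$\langle\iota,K(\cdot,0)\rangle=-\tau(0)$, $\langle\iota,\tau\rangle=0$ and
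$\langle\iota,E\rangle=-cP/2$. Hence $\sigma\in\cH_{2N+1}^\circ+\C\iota$.

Each of $K(\cdot,0)$, $\tau$ and $E$ is skew-orthogonal to $\cH_{2N}^\circ$. By
Lemma~\ref{Lem_iso}, $J\sigma$ is therefore skew-orthogonal to $\cH_{2N-2}$ for
$\langle\cdot,\cdot\rangle_*$. Only $E$ contributes to its leading coefficient,
which is $a\tau(0)/(PN!)=\lambda\nu/N!$. Thus
\begin{equation}\label{even}
S=\frac{2\lambda\nu}{N!}\,u^3\,\widehat q^{\,\pre}_{2N-2}.
\end{equation}
By \eqref{Heine} we have $q_{2N-2}^\pre(a)>0$, so $[S]_3>0$.

Transport $\langle\cdot,\cdot\rangle_*$ to $u^3\cX$ by multiplication with $u^3$.
Apply Lemma~\ref{Lem_restrict} with $V=u^3\cH_{2N-2}$, $\theta=S$ and $m=3$. The
resulting space is $u^4\cH_{2N-2}$. The skew-product of $u^4\widehat f_1$ and
$u^4\widehat f_2$ in it is
$\langle u\widehat f_1,u\widehat f_2\rangle_*=\langle f_1,f_2\rangle_{\omega^\ovr}$.
So its kernel is $(uv)^4\,\widehat\kap_{N-1}^{\,\ovr}$, which proves
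\eqref{overkernel}.

\smallskip
\emph{Step 4. The partition function.} Let $b_0=e^{-2au-a^2}$ and $b_1=ub_0$. For
$2\le k<2N$, define $b_k\in\cH_{2N}^\circ$ by $Jb_k=-a\,\widehat q^{\,\pre}_{k-2}$.
Each $b_k$ is monic of degree $k$, so the matrix $G=(\langle b_j,b_k\rangle)$ has
Pfaffian $\prod_{k<N}r_k^\gau$. By Lemma~\ref{Lem_iso}, its block $j,k\ge2$ has
Pfaffian $a^{2N-2}\prod_{k<N-1}r_k^\pre$. By Cramer's rule for Pfaffians, the second
Pfaffian divided by the first is $\mu=(G^{-1})_{1,0}$.

Now $K(u,v)=\sum_{j,k}(G^{-1})_{j,k}\,b_j(u)b_k(v)$. Here $b_k(0)=0$ for $k\ge1$ and
$[b_j]_2=0$ for $j\geq2$, so $[K(\cdot,0)]_2=-2ae^{-2a^2}\mu$. By \eqref{iota} and
\eqref{taudef}, the same coefficient is $-2\tau(0)$. Therefore
\begin{equation}\label{norms}
\frac{NZ^\pre_{N-1}}{Z_N^\gau}
=\frac{\prod_{k<N-1}r_k^\pre}{\prod_{k<N}r_k^\gau}
=\frac{e^{2a^2}\tau(0)}{a^{2N-1}}=\frac{e^{a^2}\lambda\nu}{N!}.
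\end{equation}
By \eqref{Heine}, $Z_{N-1}^\ovr=Z_{N-1}^\pre\,q_{2N-2}^\pre(a)$. Inserting
\eqref{dpos}, \eqref{even} and \eqref{norms} into \eqref{Dhat}, we find
\[
\Dh(a)=\frac{[S]_3}{2d}=\frac{[\sigma]_3}{d}.
\]

\smallskip
\emph{Step 5. The value of $[\sigma]_3$.} By \eqref{AK}, \eqref{sigma} and the
formula for $t'$,
\[
A\sigma=ch+2\lambda(aP-Qu)\,z\varrho+\frac QP(1-2u^2)(1-h).
\]
By \eqref{elem}, up to $O(u^3)$,
\[
z\varrho=P\Big(a+cu+\Big(\frac{c(c-1)}{2a}-a\Big)u^2\Big),\qquad
h=h(0)-\lambda P^2\big(2au+(c-1)u^2\big).
\]
The definition of $A$ gives $3[\sigma]_3=[A\sigma]_2+2[A\sigma]_0$. Taking the three
terms of $A\sigma$ in order,
\begin{align*}
3[\sigma]_3&=\big(2ch(0)-\lambda P^2c(c-1)\big)
+\big(\lambda P^2c(c-1)+2\lambda P^2a^2-2\lambda PQc\big)+\lambda PQ(c-1)\\
&=cd+2\lambda P\nu .
\end{align*}
This proves \eqref{Dfinite}. The case $a=0$ of the theorem follows by continuity,
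since $\nu$, $d$ and $\Dh(a)$ are positive there too.
\end{proof}

\section{Large-$N$ asymptotic analysis}\label{S_large}

All limits below are locally uniform in $\chi\in\R$ and $u,v\in\C$. They may
therefore be differentiated in $u$ and $v$, and Taylor coefficients converge.

We use $\lambda_N\sim\sqrt{\pi N}$ and two standard estimates. First, suppose that
$x/n\to p^2<1$. Then
\begin{equation}\label{Poisson1}
P_n(x)\ \text{ and }\ 1-Q_n(x)\ \text{ are exponentially small in }n .
\end{equation}
Indeed, $|P_n(x)|\le|(x/n)e^{1-x/n}|^n$ and
$|1-Q_n(x)|\le|P_n(x)|\sum_{j\ge1}|x/n|^j$. Second, locally uniformly in $y\in\C$,
\begin{equation}\label{Poisson2}
\sqrt{2\pi n}\,P_n(n+\sqrt ny)\to e^{-y^2/2},\qquad
Q_n(n+\sqrt ny)\to\tfrac12\erfc(y/\sqrt2).
\end{equation}
The first limit is Stirling's formula. The second follows by integrating
$Q_n'=-P_n$ from $y=0$, where $Q_n(n)\to\frac12$ by the central limit theorem.

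Since $K_N(v,v)=0$, we have
\begin{equation}\label{Kint}
K_N(u,v)=\int_v^ue^{u^2-s^2}A_sK_N(s,v)\,ds,
\end{equation}
and the integrand is given by \eqref{AK}.

\subsection{Bulk and edge scaling limits for the conditional overlap}

\begin{proof}[Proof of Theorem~\ref{Thm_overlap}]
In the bulk, \eqref{Poisson1} shows that $d_N\to2$, and the second term of
\eqref{Dfinite} tends to $0$ because $\nu_N\le N$. The first term is
$\frac23N(1-p^2)+O(\sqrt N)$.

At the edge, \eqref{Poisson2} gives $c_N/\sqrt N\to-4\chi$ and
$\lambda_NP_N(a^2)\to e^{-2\chi^2}/\sqrt2$, together with
\begin{align*}
\sqrt{2\pi/N}\,\nu_N&\to F(\chi):=e^{-2\chi^2}-\sqrt{2\pi}\,\chi\erfc(\sqrt2\chi)
=4\int_0^\infty xe^{-2(x+\chi)^2}dx,\\
d_N&\to d_{\rm e}(\chi):=\erfc(2\chi)-\frac{e^{-2\chi^2}}{\sqrt2}\erfc(\sqrt2\chi)
=\frac2{\sqrt\pi}\int_\chi^\infty e^{-2s^2}F(s)\,ds .
\end{align*}
The last equality is checked by differentiation. The integrals show that $F$ and
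$d_{\rm e}$ are positive. So \eqref{Dfinite} yields
\begin{equation}\label{rhoe}
\frac{\Dh(a)}{\sqrt N}\to
-\frac{4\chi}3+\frac{e^{-2\chi^2}F(\chi)}{3\sqrt\pi\,d_{\rm e}(\chi)}.
\end{equation}
Written over a common denominator, this is $\rho_{\rm e}(\chi)$.
\end{proof}

We also need that $\rho_{\rm e}>0$. For $\chi\le0$ this is clear from \eqref{rhoe}.
For $\chi>0$, the function $e^{2s^2}F(s)=4\int_0^\infty xe^{-2x^2-4sx}dx$ is
decreasing, so
\[
d_{\rm e}(\chi)\le\frac2{\sqrt\pi}\,e^{2\chi^2}F(\chi)\int_\chi^\infty e^{-4s^2}ds
<\frac{e^{-2\chi^2}F(\chi)}{4\sqrt\pi\,\chi}.
\]
By \eqref{rhoe}, this is the required inequality.

\subsection{Bulk and edge scaling limits for the correlation functions}

\begin{proof}[Proof of Theorem~\ref{Thm_corr}]
In \eqref{Pfaff}, write
$\kap_N^\ovr=e^{2az-a^2}e^{2aw-a^2}\,\widehat\kap_N^{\,\ovr}$ and take the
exponentials out of the Pfaffian. By \eqref{gauge}, they turn $\omega^\ovr$ into the
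weight in the theorem. It remains to show that $\widehat\kap_N^{\,\ovr}\to\kappa$.
By Cauchy's formula, it is enough to prove this after multiplication by $(uv)^4$,
and the limit is then entire. We may also replace $\widehat\kap_N^{\,\ovr}$ by
$\widehat\kap_{N-1}^{\,\ovr}$, as this only shifts $\chi$ by $O(N^{-1/2})$. So we
have to take the limit in \eqref{overkernel}.

\smallskip
\emph{Edge case.} By \eqref{Poisson2},
\[
\sqrt{2\pi N}\varrho_N\to g,\qquad E_N\to E_{\rm e},\qquad
2Q_{2N}(2zw)\to\erfc(u+v+2\chi).
\]
Hence $K_N\to K_{\rm e}$ by \eqref{Kint}. The definitions then give
$T_N/\sqrt N\to T_{\rm e}$ and $S_N/\sqrt N\to S_{\rm e}$. By
Theorems~\ref{Thm_finite} and~\ref{Thm_overlap},
\begin{equation}\label{denoms}
[T_{\rm e}]_0=-F(\chi)/\sqrt{2\pi}<0,\qquad
[S_{\rm e}]_3=2d_{\rm e}(\chi)\rho_{\rm e}(\chi)>0 .
\end{equation}
These are continuous in $\chi$, so \eqref{overkernel} converges to
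$4(uv)^4\kappa_{\rm e}$.

\smallskip
\emph{Bulk case.} By \eqref{Poisson1}, $\varrho_N$ is exponentially small and
$E_N\to e^{u^2}$. By \eqref{Kint},
\[
K_N\to K_{\rm b}(u,v)=\sqrt\pi\,e^{u^2+v^2}\erf(u-v).
\]
Since $Le^{u^2}=\cS_1$ and $LK_{\rm b}(\cdot,0)=\cS_2$, we get
$T_N/N\to(1-p^2)\cS_1$ and $S_N/N\to(1-p^2)\cS_2$. Here $[\cS_1]_0=-1$ and
$[\cS_2]_3=\frac83$. So \eqref{overkernel} converges to
$\Pi_3^{\cS_2}\Pi_0^{\cS_1}k$, where $k=L_uL_vK_{\rm b}$.

To evaluate this, use $A_uK_{\rm b}=-A_vK_{\rm b}=2e^{2uv}$. It gives
\[
k=\sqrt\pi\,\cS_1(u)\cS_1(v)\erf(u-v)-2(u-v)e^{2uv},\qquad
[K_{\rm b}(u,\cdot)]_3=-\tfrac43(1+u^2).
\]
Hence $[k(u,\cdot)]_0=-\cS_2(u)$ and $[k(u,\cdot)]_3=\frac83(1-u^2)$. Therefore
\[
\Pi_0^{\cS_1}k=k+\cS_1(u)\cS_2(v)-\cS_2(u)\cS_1(v).
\]
The coefficient of $v^3$ in this function is $\frac83(1-u^2+\cS_1(u))$, so
\[
\Pi_3^{\cS_2}\Pi_0^{\cS_1}k=k+(u^2-1)\cS_2(v)-(v^2-1)\cS_2(u)
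=4(uv)^4\kappa_{\rm b}(u,v).\qedhere
\]
\end{proof}

\appendix

\section{Skew-orthogonal polynomials and the integral form of the edge kernel}
\label{App}

Let $\mathfrak D=u\partial_u^2-(2u^2+2)\partial_u-2u$. The next proposition gives
the SOPs of \cite[Theorem 2.3]{ABN} in closed form; we do not expand them in
monomials. It also gives the equation of \cite[Theorem 2.6]{ABN}, with the
right-hand side arranged differently.

\begin{prop}[\textbf{SOPs and differential equation for $\omega^\pre$}]\label{Prop_ODE}
For $N\ge1$, the even SOPs are given by \eqref{even}. One may take
\[
u^3\,\widehat q^{\,\pre}_{2N-1}
=N!\Big(u^2\varrho_N+\frac{a\,LK_N(\cdot,0)}{2\lambda_N\nu_N}\Big),
\qquad\text{and}\qquad
r_{N-1}^\pre=\frac{(2N)!}{4^N}\frac{\nu_{N+1}}{\nu_N}.
\]
Furthermore,
\begin{multline}\label{ODE}
\mathfrak D\big((uv)^3\,\widehat\kap_N^{\,\pre}\big)=4(uv)^3e^{2uv}Q_{2N-1}(2zw)\\
+\frac{u^3\varrho_N(u)}{\nu_{N+1}}\Big((2az-2N-3)S_N(v)
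-4a\lambda_N\nu_Nv^2\varrho_N(v)-2a^2L_vK_N(v,0)\Big).
\end{multline}
\end{prop}

\begin{proof}
By continuity we may assume $a\ne0$. The norms follow from \eqref{norms} and
\eqref{GaussSOP}. The function $u(1-h)$ lies in $\cH_{2N+2}+\C\iota$ and vanishes to
order $2N+1$ at $z=0$. By \eqref{form} in the variable $z$, it is skew-orthogonal to
$\cH_{2N}$. Since $[u(1-h)]_2=2a\lambda P^2$ and $[K(\cdot,0)]_2=-2\tau(0)$, the
function
\[
\Theta=u(1-h)+\frac{a\lambda P^2}{\tau(0)}K(\cdot,0)
\]
lies in $\cX^\circ$. It is skew-orthogonal to $\cH_{2N}^\circ$, so $J\Theta$ is a
multiple of an odd SOP. With $L(u(1-h))=2a\lambda Pu^2\varrho$ we obtain the stated
formula. It shows that $q_{2N-1}^\pre=z^{2N-1}+az^{2N-2}+\cdots$.

For \eqref{ODE} we repeat the proof of Lemma~\ref{Lem_Gauss}. In the pairing
$(f_1,f_2)=\sum_kk!\,2^{-k-1}[f_1]_k[f_2]_k$, taken in the variable $z$,
multiplication by $z$ is adjoint to $\frac12\partial_z$. So \eqref{form} gives
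$\langle f_1,f_2\rangle_{\omega^\pre}=(f_1,Bf_2)$, where
\[
B=(\partial_z-2z)+\tfrac12(\partial_z-2a)(\partial_z-2z)(z-a).
\]
We have $Bz^k=2az^{k+2}-(k+4+2a^2)z^{k+1}+\cdots$. The reproducing property fixes
the coefficients of $B\kap_N^\pre$ below $z^{2N}$, and the last term of the sum
defining $\kap_N^\pre$ fixes the other two. This yields
\[
B\kap_N^\pre=2e_{2N-1}(2zw)+\frac{z^{2N}}{r_{N-1}^\pre}
\big((2az-2N-3)q_{2N-2}^\pre(w)-2aq_{2N-1}^\pre(w)\big).
\]
Under $f\mapsto\widehat f$, the operator $2B$ becomes
$u\partial_u^2+(4-2u^2)\partial_u-8u=u^{-3}\mathfrak Du^3$. Inserting the SOPs and
their norms gives \eqref{ODE}.
\end{proof}

We now state the edge kernel of \cite{ABN} in our variables. Their limiting
Gaussian kernel is $K_{\rm e}(u,0)$, as both vanish at $u=0$ and solve the same
first-order equation. Their auxiliary functions are
\begin{align*}
\mathcal A(u)&=2\erfc(\sqrt2\chi)u^2g
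+L\big(\erfc(\sqrt2\chi)g-2e^{-2\chi^2}E_{\rm e}-4\sqrt2\,\chi K_{\rm e}(\cdot,0)\big),\\
\mathcal B&=\tfrac43\Big(\sqrt{2/\pi}\,e^{-4\chi^2}
+2\chi e^{-2\chi^2}\erfc(\sqrt2\chi)-4\sqrt2\,\chi\erfc(2\chi)\Big),\\
\mathcal F(u,v)&=2(uv)^3e^{2uv}\erfc(u+v+2\chi)\\
&\quad+u^3g(u)\Big(\frac{(u+2\chi)\mathcal A(v)}{\sqrt2\,F(\chi)}
-\frac{2v^2g(v)}{\sqrt\pi}-\frac{2L_vK_{\rm e}(v,0)}{F(\chi)}\Big).
\end{align*}
In $\mathcal F$ we have collected their two terms with the factor $u+2\chi$. The
functions $\cS_1,\cS_2$ span the null space of $\mathfrak D$, and their Wronskian is
$\mathcal W(u)=-8u^2e^{u^2}$. Put
\[
I_j(u,v)=\int_v^u\frac{\cS_j(s)\mathcal F(s,v)}{s\,\mathcal W(s)}\,ds,\qquad j=1,2 .
\]
The integrands are entire. For $\cS_2(v)\ne0$, the remaining functions of
\cite{ABN} are
\begin{align*}
\mathcal K(u,v)&=\frac{\cS_1(u)\cS_2(v)-\cS_1(v)\cS_2(u)}{\cS_2(v)}\,I_2(0,v)
+\cS_2(u)I_1(u,v)-\cS_1(u)I_2(u,v),\\
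\mathcal C(v)&=\frac83\Big(\frac{\cS_1(v)}{\cS_2(v)}I_2(0,v)-I_1(0,v)\Big).
\end{align*}

\begin{prop}[\textbf{Integral form of the edge kernel}]
The functions $\mathcal K$ and $\mathcal C$ extend to entire functions, and
\[
(uv)^4\kappa_{\rm e}(u,v)=\mathcal K(u,v)
-\frac{\mathcal A(v)\mathcal C(u)}{\mathcal B}
+\frac{\mathcal A(u)\mathcal C(v)}{\mathcal B}.
\]
\end{prop}

\begin{proof}
Since $2u^2g+Lg=-(1+4\chi u)g$, we have $\mathcal A=2\sqrt2\,S_{\rm e}$. Then
$[\mathcal A]_3=\mathcal B$ by \eqref{denoms}.

Let $k=\frac14\Pi_0^{T_{\rm e}}L_uL_vK_{\rm e}$. By \eqref{prekernel}, it is the edge
limit of $(uv)^3\,\widehat\kap_N^{\,\pre}$. Taking the limits of
Section~\ref{S_large} term by term in \eqref{ODE} gives $\mathfrak Dk=\mathcal F$.
By variation of parameters, $\mathfrak D\mathcal K=\mathcal F$ as well. Both
functions vanish at $u=0$ and at $u=v$. Their difference is a combination of
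$\cS_1(u)$ and $\cS_2(u)$, and $\cS_1(0)\ne0=\cS_2(0)$. Hence $k=\mathcal K$
whenever $\cS_2(v)\neq0$.

Finally, $I_2(u,v)-I_2(0,v)=O(u^4)$ and $\cS_2(u)=\frac83u^3+O(u^5)$, so
$[\mathcal K(\cdot,v)]_3=-\mathcal C(v)$. The claim is now the identity
$(uv)^4\kappa_{\rm e}=\Pi_3^{\mathcal A}k$, which is \eqref{edgekernel}.
\end{proof}

\end{document}
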